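\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathbb F}
\newcommand{\C}{\mathbb C}
\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cO}{\mathcal O}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Sym}{\operatorname{Sym}}
\date{}

\begin{document}

\begin{center}
{\Large\bf Irreducibility of the Einstein equations\\ and the limits of heavenly methods}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract}\\
We prove that the Einstein equations cannot be solved by any finite chain of linear systems, semilinear systems, scalar second-order equations and changes of variables. A family of complex Einstein four-metrics obtained in this way either is hyperheavenly or depends on functions of at most two variables. For Lorentzian families only the second possibility occurs. In particular, no such chain superposes heavenly metrics into a general vacuum space-time. In every dimension $n\ge4$, a chain which produces a Lorentzian family depending on a function of $n-1$ variables must contain a nonlinear step carrying all $n(n-3)/2$ gravitational polarizations. We also obtain a partial converse to Teukolsky's decoupling theorem and show that general $G_2$ and $Spin(7)$ metrics are not governed by a scalar second-order equation.

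\section{Introduction}

Pleba\'nski's heavenly equations \cite{pleb} describe all half-flat four-metrics by one potential subject to one second-order equation. The hyperheavenly equation of Pleba\'nski and Robinson \cite{pr,gpr} does the same for complex Einstein metrics in which one of the two Weyl spinors is algebraically special. These discoveries raised the hope that real Lorentzian solutions could be assembled from such simpler complex ones. Malykh, Nutku and Sheftel \cite{mns} recall this problem at the start of their work on partner symmetries, where heavenly metrics without Killing vectors are obtained from linear equations by a Legendre transformation. A general technique for reaching Lorentzian metrics has never been found; see \cite{chud} for an account.

Two questions arise. How much of the Einstein equations can be reduced to equations of heavenly type, if we may use any number of them together with auxiliary linear problems? How much can be reduced to linear equations alone? In this paper we answer both, measuring a family of metrics by the arbitrary functions on which it depends. The general vacuum four-metric depends on four functions of three variables. We show that
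\begin{itemize}
\item linear and semilinear equations never produce a function of three variables;
\item if arbitrary scalar second-order equations are also allowed, such functions occur only in hyperheavenly families, and never in Lorentzian ones.
\end{itemize}
Among these methods, therefore, the reduction of Pleba\'nski and Robinson cannot be improved. The Lorentzian statement holds in a sharp form in all dimensions.

The closest earlier result on the nonlinear equations is the theorem of Anderson and Torre \cite{at} that their only generalized symmetries are scalings and diffeomorphisms. It does not restrict potentials or auxiliary linear systems such as the Rarita--Schwinger equation \cite{mn}. For the linearized equations, Stewart and Walker \cite{sw} studied when the Newman--Penrose scalars decouple as in Teukolsky's equation \cite{teuk}. We allow expressions of arbitrary order.

Our formulation is modelled on the irreducibility theory of the Painlev\'e equations due to Nishioka and Umemura \cite{nish,ume}, from which we take towers of fields and invariant divisors. Variational equations are used for that purpose in \cite{cw}. Linearization modules and their composition series come from differential algebra \cite{john,cs}. We also use the transport of polarizations along characteristics \cite{ko,den}, the conformal structure defined by the symbol of an equation \cite{fk}, and the idea of destroying integrals of a geodesic flow by varying the metric \cite{km}.

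In section 2 we define towers of equations. In section 3 we compute the symbols of the linearized Einstein equations. Section 4 deals with linear and semilinear towers. In section 5 we derive the basic restriction on structures parallel along null geodesics. We apply it to four dimensions in section 6, and to higher dimensions and exceptional holonomy in section 7. The main results are theorems \ref{th4d} and \ref{thall}.

\section{Towers of differential equations}

\subsection{Systems and their linearizations}

A {\it system} in $n\ge4$ independent variables consists of
\begin{itemize}
\item a field $K\supset\C(x^1,\dots,x^n)$ with commuting derivations $D_i$ extending $\partial/\partial x^i$;
\item a finitely generated left module $\Omega$ over the ring $\D=K[D_1,\dots,D_n]$ of linear differential operators;
\item a derivation $\delta:K\to\Omega$ over $\C(x)$ which commutes with the $D_i$ and whose image spans $\Omega$.
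\end{itemize}
For an irreducible algebraic system of PDEs, $K$ is the function field of its infinite prolongation and $\Omega=\Omega_{K/\C(x)}$. For an analytic system we take the meromorphic germs at a regular point of the infinite prolongation and the module of contact forms. In both cases $\Omega$ is generated by the variations of the unknowns, subject to the determining equations for symmetries.

If $y^i\in K$ and $\det(D_iy^j)\ne0$, we may use the $y^i$ as independent variables, with total derivatives $D_i'$. This preserves $K,\D,\Omega$ and replaces $\delta$ by
\begin{equation}\label{change}
\delta'f=\delta f-(D_i'f)\,\delta y^i .
\end{equation}
Legendre and hodograph transformations are of this kind.

A {\it family of Einstein metrics} is a nondegenerate symmetric tensor $g$ with components in $K$ such that ${\rm Ric}(g)=\Lambda g$, $\Lambda\in\C$. It is {\it Lorentzian} if, in some independent variables, the system and $g$ are complexifications of real ones and $g$ has signature $(1,n-1)$ in some ordering of the real field. For real analytic germs we can take any ordering compatible with signs at the base point.

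\subsection{Multiplicity and weight}

Put $q=g^{ij}\xi_i\xi_j$. We use the standard theory of filtered modules \cite{lvo}. A finitely generated $\D$-module $M$ has a good filtration $F_jM$, obtained by assigning orders to its generators. The associated graded module $\gr M$ is a module over $K[\xi]$, and its support is the characteristic variety of $M$.

The {\it multiplicity} $\mu(M)$ is the length of $\gr M$ localized at the prime ideal $(q)$. It is independent of the filtration, additive in exact sequences, and finite for torsion modules. We call $M$ {\it irreducible} if $0<\mu(M)<\infty$ and every submodule has multiplicity $0$ or $\mu(M)$.

A {\it tower} for $g$ is a chain of subfields
\[
\C(x)=K_0\subset K_1\subset\dots\subset K_l\subset K,\qquad g_{ij}\in K_l,
\]
each stable under the $D_i$. Let $\Omega_j\subset\Omega$ be the $K$-span of $\delta K_j$. The module $\Omega_j/\Omega_{j-1}$ is the linearization of the $j$th step, with the results of the earlier steps held fixed. The {\it weight} of the step is the multiplicity of the torsion submodule of $\Omega_j/\Omega_{j-1}$. The step has {\it fixed characteristics} if some nonzero polynomial in $K_{j-1}[\xi]$ vanishes on the characteristic variety of $\Omega_j/\Omega_{j-1}$. A tower is {\it of class $m$} if each step has fixed characteristics or weight at most $m$.

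In the following examples the equations may depend on everything found in the earlier steps.
\begin{enumerate}
\item A linear or semilinear system with generically injective symbol has fixed characteristics, whatever its size and order. Indeed, a nonzero maximal minor of its symbol lies in $K_{j-1}[\xi]$. This covers Lax pairs, wave and Dirac equations, and gauge-fixed Yang--Mills equations on a previously constructed background.
\item A scalar equation of order $d$ with nonzero linearization $P$ has weight at most $d/2$, because $\Omega_j/\Omega_{j-1}$ is a quotient of $\D/\D P$. The heavenly, hyperheavenly and complex Monge--Amp\`ere equations have weight at most $1$.
\item Algebraic operations, quadratures, and all systems whose solutions depend on functions of at most $n-2$ variables have weight $0$. So does the introduction of unconstrained functions, whose module is free.
\end{enumerate}
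By (\ref{change}), we may pass at any stage to independent variables that have already been constructed. The bounds for equations survive the imposition of further differential constraints or reality conditions, provided the minors or linearizations involved do not vanish identically.

\section{Symbols of the linearized Einstein equations}

We pass to the algebraic closure of $K$ whenever we need an orthonormal frame or the roots of a polynomial. The derivations extend uniquely and multiplicities do not change. In particular, it is enough to prove irreducibility after this extension.

Let $T=K^n$ be the tangent space, identified with its dual by $g$, and let $Q\subset\mathbb P(T)$ be the quadric of null directions. The ring $A=K[\xi]/(q)$ is a normal domain. We denote its field of fractions by $\F$.

\subsection{Transport along null geodesics}

Suppose that $q\cdot\gr M=0$. Then $\sigma(M)=\F\otimes_A\gr M$ is a vector space of dimension $\mu(M)$. The scalar wave operator $\Box$ maps $F_jM$ into $F_{j+1}M$, so it induces an operator $\cT$ on $\gr M$ with
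\begin{equation}\label{transport}
\cT(pm)=X(p)m+p\,\cT m,\qquad p\in A .
\end{equation}
Here $X=\{q,\cdot\}$ generates the null geodesic flow. A submodule $J$ with the induced filtration gives a $\cT$-stable subspace $\sigma(J)$, and $\sigma(M/J)=\sigma(M)/\sigma(J)$.

An {\it invariant divisor} is an irreducible hypersurface in $Q$, over the algebraic closure of $K$, whose ideal is stable under $X$. For example, a Killing vector $k$ gives the invariant hypersurface $k\cdot\xi=0$.

\begin{lemma}\label{poles}
Suppose that there are no invariant divisors.
\begin{enumerate}
\item[(a)] A rational section of a homogeneous bundle on $Q$ which is parallel along null geodesics has no poles.
\item[(b)] If $q\cdot\gr M=0$, then the $A$-torsion of $\gr M$ is supported in codimension at least two.
\end{enumerate}
\end{lemma}

\noindent{\it Proof.} If $t$ is a local equation of a divisor which is not invariant, then $X(t)$ is a unit at its generic point. Differentiation along $X$ therefore raises the order of any pole there. This gives (a). By (\ref{transport}), the torsion submodule is $\cT$-stable and its annihilator is $X$-stable. In characteristic zero the minimal primes over an $X$-stable ideal are $X$-stable. This gives (b). $\square$

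\medskip
Let $\Sigma\subset\D$ consist of the operators whose principal symbols are not divisible by $q$. A module has multiplicity zero exactly when each of its elements is annihilated by a member of $\Sigma$. Applying this to $\D/\D s$, $s\in\Sigma$, shows that $\Sigma$ is a left Ore set.

The localization $M_q=\Sigma^{-1}M$ is exact in $M$. We filter it by giving $s^{-1}m$ order at most $j-\ord s$ for $m\in F_jM$. Its associated graded module is the homogeneous localization of $\gr M$ at $(q)$ \cite{lvo}. Thus, when $q\cdot\gr M=0$, each $m\in F_jM_q$ has a symbol $\sigma_j(m)\in\sigma(M)$, which vanishes exactly when $m\in F_{j-1}M_q$.

\subsection{Polarizations}

Let $M$ now be the module generated by a symmetric tensor $h_{ab}$ subject to the linearized Einstein equations \cite{besse}
\begin{equation}\label{lin}
\nabla^c\nabla_ch_{ab}+2R_{acbd}h^{cd}=\nabla_aC_b+\nabla_bC_a,
\qquad C_b=\nabla^ah_{ab}-\tfrac12\nabla_b\tr h .
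\end{equation}
The substitution $h=\mathcal L_vg$ maps $M$ to the free module $\D^n$ on the components of $v$. Its kernel $G$ is the module of gauge-invariant linear differential expressions in $h$.

Let $W$ be the quotient of $M$ by the relations $C_b=0$, and let $V$ be the quotient of $\D^n$ by $(\nabla^c\nabla_c+\Lambda)v_b=0$. Under $h=\mathcal L_vg$ the $C_b$ become the left-hand sides of the latter relations, which are independent over $\D$. We therefore obtain a map
\[
\gamma:W\to V,\qquad \ker\gamma\cong G .
\]
We give $h$ order $0$ and $v$ order $-1$, so that $\gamma$ is filtered. Both $\gr W$ and $\gr V$ are annihilated by $q$, and $\gr V$ is free of rank $n$ over $A$.

Consider the vector bundle on $Q$ with fibres
\[
\cV_\xi=\{e\in\Sym^2T:\ e(\xi)=\tfrac12(\tr e)\xi\}.
\]
It has rank $n(n+1)/2-n$. The module $\gr W$ is a quotient of the cokernel of the symbol of $C$. This cokernel is the cokernel of an injective map of free $A$-modules and equals $\cV^*$ off the vertex of the cone. It is torsion-free by the normality of $A$.

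On the other hand, $W$ is obtained from the wave system given by the left-hand side of (\ref{lin}), which has multiplicity $n(n+1)/2$, by factoring out the $C_b$. In that system the linearized Bianchi identity gives $(\nabla^c\nabla_c+\Lambda)C_b=0$, so the $C_b$ generate a module of multiplicity at most $n$. Hence $\mu(W)\ge n(n+1)/2-n$, and $\gr W$ equals the cokernel. In particular, every nonzero submodule of $W$ has positive multiplicity.

The symbol of $\gamma$ is restriction to the subbundle $T(-1)\subset\cV$ of tensors $\xi\otimes v+v\otimes\xi$. It is surjective, so by additivity of $\mu$ its kernel is $\sigma(G)$. Restricting $e$ to $\xi^\perp$ identifies $\cV/T(-1)$ with the bundle of {\it polarizations}
\[
\cP=\Sym^2_0\cS,\qquad \cS_\xi=\xi^\perp/\langle\xi\rangle ,
\]
where the subscript $0$ means trace-free. Thus $\sigma(G)$ is dual to the generic fibre of $\cP$, and
\[
\mu(G)=N:=n(n-3)/2 .
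\]
The curvature term in (\ref{lin}) has order zero, so $\cT$ is dual to the Levi-Civita derivative $2\nabla_\xi$. Consequently, {\it a submodule $J\subset G$ determines a rational subbundle $E(J)=\sigma(J)^\perp\subset\cP$ of rank $N-\mu(J)$, parallel along null geodesics.}

\subsection{The rank of a family}

The assignment $h\mapsto\delta g$ defines a map $G\to\Omega$. It is unaffected by (\ref{change}), which alters $\delta g$ by a Lie derivative. Let $J_0$ be its kernel and $\bar G$ its image. We call
\[
r=\mu(\bar G),\qquad E=E(J_0)
\]
the {\it rank} of the family and its bundle of polarizations.

The expressions in $G$ of order at most $k$ span a subspace of $\Omega$ of dimension
\[
\frac{2r\,k^{n-1}}{(n-1)!}+O(k^{n-2}).
\]
Up to a bounded term, this counts the parameters in the $k$-jets of the metrics modulo diffeomorphisms. In Cartan's sense, then, the family depends on $2r$ functions of $n-1$ variables. Rank zero means that it depends on functions of at most $n-2$ variables. The general Einstein metric has rank $N$ and the general heavenly metric has rank $1$.

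For a Lorentzian family, {\it $E$ is nondegenerate for the form $\tr(ee')$}. Indeed, $q$ is indefinite, so the ordering extends to the real function field of the cone. The forms on $\cS$ and $\cP$ are then definite, and $E$ is defined over that field.

\section{Linear and semilinear towers}\label{sec-linear}

Suppose that $r>0$ and take any tower for $g$. Let $j$ be the first index for which $\mu(\bar G\cap\Omega_j)=r$. Then
\[
(\bar G\cap\Omega_j)/(\bar G\cap\Omega_{j-1})\subset\Omega_j/\Omega_{j-1}
\]
is a torsion module of positive multiplicity. Hence the $j$th step has positive weight. If $\bar G$ is irreducible, its weight is at least $r$.

Assume that this step has fixed characteristics. Then $q$ divides a nonzero polynomial over $K_{j-1}$, so the ratios of the components of $g$ are algebraic over $K_{j-1}$. Their variations lie in $\Omega_{j-1}$. In $\Omega/\Omega_{j-1}$ we therefore have $\delta g=tg$ for a single element $t$, and the linearized equations become
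\[
(n-2)\nabla_a\nabla_bt+(\Box t+2\Lambda t)g_{ab}=0 .
\]
Together with their trace, these express all second derivatives of $t$ through $t$ and its first derivatives. So the image of $\bar G$ in $\Omega/\Omega_{j-1}$ is finite-dimensional over $K$ and has multiplicity zero. This contradicts the choice of $j$.

We have established the following.

\begin{theorem}\label{thlin}
A family of Einstein metrics with a tower of class $0$ has rank $0$. If $\bar G$ is irreducible, the family has no tower of class less than its rank.
\end{theorem}

The Legendre linearizations of \cite{mns} are towers of class $0$, and their exponential solutions have two free spectral parameters. By theorem \ref{thlin}, no other choice of symmetries or of linearizing transformation can yield functions of three variables.

It remains to decide when $\bar G$ is irreducible.

\section{Variation of structures parallel along null geodesics}

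A structure defined over $K$ varies together with the metric. We now show that this is a strong restriction when $r>0$.

We first fix the gauge. Adjoin to $\Omega$ the components of a vector $v$, subject only to $C_b(\delta g+\mathcal L_vg)=0$, and call the result $\hat\Omega$. Then $\Omega\subset\hat\Omega$ and $\hat\Omega/\Omega=V$. Put $\hat\delta=\delta+\mathcal L_v$. The map $W\to\hat\Omega$, $h\mapsto\hat\delta g$, induces $\gamma$ on passing to $V$, so its kernel is $J_0$. We identify its image with $\bar W=W/J_0$, which carries the quotient filtration. The dual of $\sigma(\bar W)$ is the preimage $\hat E\subset\cV$ of $E$.

\begin{lemma}\label{order}
Let $Ly=b$, where $y$ is a column of elements of $\hat\Omega$, the entries of $b$ lie in $F_1\bar W$, and $L$ is a matrix of first-order operators whose symbol is injective over $\F$. Then the entries of $y$ lie in $F_0\bar W_q$ after localization, and $\sigma_1(L)\sigma_0(y)=\sigma_1(b)$.
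\end{lemma}

\noindent{\it Proof.} Choose rows of $L$ forming a square matrix with symbol invertible over $\F$. Gaussian elimination inverts it over $\Sigma^{-1}\D$, with an inverse of order $-1$. This gives the first assertion. The second follows by taking symbols. $\square$

\medskip
Choose an orthonormal frame. Its variation under $\hat\delta$ is the action of $-\frac12h$ plus an infinitesimal rotation. For a tensor or spinor $P$, let $\dot P$ be the variation of its frame components with the contribution of that rotation removed. The usual formula for the variation of the connection reads
\begin{equation}\label{var}
(\nabla_aP)^{\displaystyle\cdot}=\nabla_a\dot P+\beta_aP-\tfrac12h_a{}^b\nabla_bP,
\qquad \beta_{abc}=\tfrac12(\nabla_ch_{ab}-\nabla_bh_{ac}),
\end{equation}
where $\beta_a$ acts as an element of $\mathfrak{so}(n)$. For a vector $\eta$, the value of $\sigma_1(\eta^a\beta_a)$ on $e\in\hat E$ is a fixed nonzero multiple of $\xi\wedge e(\eta)$.

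Let $\mathcal B$ be a homogeneous bundle on $Q$. Its global sections form a finite-dimensional representation of $\mathfrak{so}(n)$, so they can be treated as tensors or spinors. We call a nonzero section $P$ {\it recurrent} if, for some $a\in T$,
\begin{equation}\label{rec}
(\nabla_\eta P)(\eta)=(a\cdot\eta)P(\eta)\qquad\mbox{for all null }\eta .
\end{equation}
The equation of an invariant divisor is recurrent. So is the Pl\"ucker section of a parallel rational subbundle of $\cP$, once it is twisted by a line bundle to have no zeros or poles in codimension one. In both cases the left-hand side of (\ref{rec}) is $P$ times a regular section of $\cO(1)$.

We vary (\ref{rec}) by means of (\ref{var}) and work modulo products of $P$ with linear forms in $\eta$. This removes $\dot a$ and the component of $\dot P$ along $P$. What remains is an equation $Ly=b$ for $y=\dot P\bmod P$, with the entries of $b$ in $F_1\bar W$. The symbol of $L$ sends $y$ to $(\xi\cdot\eta)y(\eta)$.

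This symbol is injective. For suppose that $(\xi\cdot\eta)y=(c\cdot\eta)P$. Each component of the reduced hyperplane section $\xi\cdot\eta=0$ contains the generic point $\xi$, at which $P\ne0$. Hence $c\cdot\eta$ vanishes on that section, so $c$ is proportional to $\xi$ and $y$ to $P$.

We apply lemma \ref{order}, evaluate on $e\in\hat E$ and set $\xi\cdot\eta=0$. The unknown $y$ disappears, and we obtain the basic relation
\begin{equation}\label{basic}
\bigl((\xi\wedge e(\eta))P\bigr)(\eta)\in\langle P(\eta)\rangle
\qquad\mbox{for all null }\eta\perp\xi .
\end{equation}
Here $\xi$ is the generic null vector, and $e,\eta$ may have coordinates in any extension of $\F$.

Let $P$ be the equation of an invariant divisor and let $P(\eta)=0$. The rotation $\xi\wedge e(\eta)$ sends $\eta$ to $\pm e(\eta,\eta)\xi$, so (\ref{basic}) becomes
\begin{equation}\label{div}
e(\eta,\eta)\,dP_\eta(\xi)=0 .
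\end{equation}
By Kleiman's transversality theorem \cite{kl}, a generic line of $Q$ meets the divisor only transversally. On such a line through $\xi$, equation (\ref{div}) forces $e(\eta,\eta)=0$ at every point of intersection.

If $n\ge5$, every divisor meets every line. Moreover, a nonzero trace-free form on $\cS_\xi$ cannot vanish on a generic null vector. This gives

\begin{lemma}\label{nodiv}
If $n\ge5$ and $r>0$, there are no invariant divisors.
\end{lemma}

If $n=4$, we write $\xi^{AA'}=\lambda^A\pi^{A'}$, so that $Q=\mathbb P^1\times\mathbb P^1$. The two lines through $\xi$ give the two null directions in $\cS_\xi$. Let $e_+$ be the value of $e$ on the direction of the line $\pi={\rm const}$, and $e_-$ its value on that of $\lambda={\rm const}$. The symbol of the linearized Weyl spinor $\Psi_{ABCD}$ is proportional to
\[
\lambda_{(A}\lambda_Be_{CD)A'B'}\pi^{A'}\pi^{B'},
\]
which on $\cV$ is a nonzero multiple of $e_+\lambda_A\lambda_B\lambda_C\lambda_D$. The other Weyl spinor $\tilde\Psi$ is related in the same way to $e_-$. The bundle $\cP$ is the sum of the two parallel {\it helicity lines}
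\[
\{e_+=0\}\cong\cO(2,-2),\qquad\{e_-=0\}\cong\cO(-2,2).
\]
Both are null for $\tr(ee')$. A line $\lambda={\rm const}$ meets every line $\pi={\rm const}$ transversally, so (\ref{div}) gives

\begin{lemma}\label{shear}
If $n=4$ and a line $[\lambda]=[o]$ is an invariant divisor, then $e_+=0$ on $E$. More generally, if $e_+\not\equiv0$ on $E$, every invariant divisor is a line $\pi={\rm const}$. The same holds with the two kinds of spinors interchanged.
\end{lemma}

\section{Four-dimensional Einstein metrics}

A Weyl spinor is {\it algebraically general} if it has four distinct principal spinors. Otherwise it is {\it special}; this includes the case where it vanishes.

\subsection{Obstruction to decoupling}

This subsection concerns only the linearized equations. Here $K$ can be any differential field containing the metric, for example the field of all meromorphic germs on a given space-time. Assume that both Weyl spinors are algebraically general and that there are no invariant divisors. We suppose that $J\subset G$ has multiplicity $1$ and derive a contradiction.

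If $E(J)$ were not a helicity line, it would be the graph of a nonzero parallel rational section of $\cO(4,-4)$. By lemma \ref{poles}(a) this section would be regular, which is impossible. By symmetry we may assume that $E(J)=\{e_+=0\}$. Its preimage $\cU\subset\cV$ is a homogeneous bundle, with
\begin{equation}\label{ext}
0\to T(-1)\to\cU\to\cO(2,-2)\to0 .
\end{equation}
Put $Z=W/J$. Then $\sigma(Z)$ is the generic fibre of $\cU^*$, elements of $\gr Z$ define regular sections of twists of $\cU^*$, and $\gamma$ descends to $Z$.

\medskip
{\it Step 1. If $m\in Z$ lies in $F_jZ_q$, then $\sigma_j(m)$ is a global section of $\cU^*(j)$.}

Fix a prime divisor in $Q$. Suppose that $sm\in F_{k+\ord s}Z$, where the symbol of $s\in\D$ does not vanish identically on the divisor. This is true for $s=1$ and large $k$. If $k>j$, the class of $sm$ in $\gr_{k+\ord s}Z$ is torsion. By lemma \ref{poles}(b) it is annihilated by a homogeneous polynomial which does not vanish identically on the divisor. Multiplying $s$ by an operator with that symbol lowers $k$ by one. Eventually $k=j$, and then $\sigma_j(m)=\sigma_{j+\ord s}(sm)/\sigma_{\ord s}(s)$ is regular along the divisor. Since the divisor was arbitrary, the assertion follows.

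\medskip
{\it Step 2. If $m\in Z$ lies in $F_1Z_q$ and $\gamma(m)\in F_0V$, then $m\in F_0Z_q$.}

For $j\le1$ the bundle $\cO(j-2,j+2)$ has no sections. By (\ref{ext}), the restriction map
\begin{equation}\label{res}
H^0(Q,\cU^*(j))\to H^0(Q,T^*(j+1))
\end{equation}
is therefore injective. The section $\sigma_1(m)$ restricts to $\sigma_1(\gamma m)=0$, so it vanishes.

\medskip
{\it Step 3. Let $I\subset T\otimes T$ be the image of (\ref{res}) for $j=0$. If $w\otimes a\in I$ for all $w\in T$, then $a=0$.}

The space $I$ is an $\mathfrak{so}(4)$-submodule. It contains $\Sym^2T$, which comes from the components of $e$. If $I=T\otimes T$, then inverting (\ref{res}) gives an equivariant bundle map $\psi:\cU\to\Lambda^2T$ with
\[
\psi(\xi\otimes v+v\otimes\xi)=\xi\wedge v .
\]
Choose null vectors $f,\tilde f\in\xi^\perp$ with $f\cdot\tilde f=1$ and $f\otimes f\in\cU_\xi$. Under rotations of their plane, $f\otimes f$ has weight $2$, whereas $\Lambda^2T$ has only the weights $0,\pm1$. Thus $\psi(f\otimes f)=0$. The null rotation $\xi\wedge\tilde f$ fixes $\xi$ and sends $f\otimes f$ to $\pm(\xi\otimes f+f\otimes\xi)$. Equivariance gives $\xi\wedge f=0$, which is false.

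Hence $I$ lies in $\Sym^2T\oplus\Lambda^2_+$ or in $\Sym^2T\oplus\Lambda^2_-$. For $a\ne0$ and generic $w$, the bivector $w\wedge a$ has nonzero components in both $\Lambda^2_\pm$. The assertion follows.

\medskip
{\it Step 4.} Let $\mathcal W^+$ be the half of the Weyl tensor that corresponds to $\Psi$. Its linearization is a second-order expression in $h$ whose symbol vanishes on $\cU$, so its components lie in $F_1Z_q$. Their images under $\gamma$ are the components of $\mathcal L_v\mathcal W^+$, which lie in $F_0V$. By step 2, the linearization of $\mathcal W^+$ lies in $F_0Z_q$.

As $\Psi$ is algebraically general, $\mathcal W^+$ has three distinct eigenvalues on $\Lambda^2_+$. Its normalized eigenforms $\omega_i$ are algebraic functions of $g$ and $\mathcal W^+$, so their linearizations also lie in $F_0Z_q$. Define one-forms $a_{ij}$ by
\[
\nabla\omega_i=\sum_ja_{ij}\otimes\omega_j .
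\]
Let $a$ be one of them. Its linearization lies in $F_1Z_q$ and is mapped by $\gamma$ to
\[
(\mathcal L_va)_c=a^b\nabla_cv_b+v^b\nabla_ba_c .
\]
By step 2 the linearization lies in $F_0Z_q$. Contracting with any $w^c$ and using step 1, we get $w\otimes a\in I$. By step 3, all the $a_{ij}$ vanish. Then $\Lambda^2_+$ is flat and $\mathcal W^+=0$, which is the required contradiction.

\medskip
Finally, suppose that a nonzero element of $M$ satisfies a nontrivial scalar equation of second order. It lies in $G$, since $M/G\subset\D^n$ is torsion-free. It generates a submodule of multiplicity exactly $1$, which we have just excluded. We have obtained the following partial converse to Teukolsky's theorem.

\begin{theorem}\label{thteuk}
Suppose that a complex Einstein four-metric has both Weyl spinors algebraically general and has no invariant divisor. Then $G$ is irreducible. In particular, no nonzero linear differential expression in the metric perturbation, of any order, satisfies a decoupled scalar second-order equation.
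\end{theorem}

\subsection{Hyperheavenly metrics}

The line $[\lambda]=[o]$ is an invariant divisor exactly when
\begin{equation}\label{sf}
o^Ao^B\nabla_{AA'}o_B=0 .
\end{equation}
We use the complex Goldberg--Sachs theorem \cite{ph,penr}: for an Einstein metric, (\ref{sf}) implies $\Psi_{ABCD}o^Bo^Co^D=0$, and the converse holds if $\Psi\ne0$. It applies over $K$, since finitely generated differential fields embed in fields of meromorphic functions \cite{seid}.

Consider a family with $r>0$, and suppose first that both Weyl spinors are algebraically general. At least one of $e_\pm$ is nonzero on $E$, so by lemma \ref{shear} any invariant divisor is a line. The Goldberg--Sachs theorem excludes invariant lines. Theorem \ref{thteuk} now shows that $G$ is irreducible. Hence $\bar G$ is irreducible and $r=2$. By theorem \ref{thlin} there is no tower of class $1$.

Suppose instead that one Weyl spinor, say $\Psi$, is special. If $\Psi=0$, its variation vanishes, and so $e_+=0$ on $E$. If $\Psi\ne0$, a repeated principal spinor satisfies (\ref{sf}), and lemma \ref{shear} again gives $e_+=0$. In either case $E$ is a helicity line. Thus $r=1$ and $E$ is degenerate, so the family is not Lorentzian.

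This proves our main result in four dimensions.

\begin{theorem}\label{th4d}
Let a family of complex Einstein four-metrics have a tower of class $1$. For example, let it be obtained from finitely many linear systems, semilinear systems, scalar second-order equations and changes of variables, as in section 2. Then either the family depends on functions of at most two variables, or it has rank $1$ and one of its Weyl spinors is algebraically special. If the family is Lorentzian, the first alternative holds.
\end{theorem}

The second alternative is realized by the hyperheavenly equation \cite{pr,gpr}.

\section{Higher dimensions and exceptional holonomy}

\subsection{A criterion of irreducibility}

Let $H$ be $SO(n)$ with $n\ge5$, or $G_2\subset SO(7)$, or $Spin(7)\subset SO(8)$, regarded as an algebraic group over $K$. Its Lie algebra $\mathfrak h$ is simple and it acts transitively on $Q$. Put
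\[
\mathcal F_\xi=\{f\in\cS_\xi:\ \xi\wedge f\in\mathfrak h\},
\]
and let $\cP_H\subset\cP$ be spanned by the tensors $f\otimes f$ with $f\in\mathcal F$ null.

For $SO(n)$ we have $\cP_H=\cP$. In the other two cases $H$ is the stabilizer of a non-null spinor $\epsilon$, and $\mathcal F_\xi$ is the annihilator of the pure spinor $\xi\cdot\epsilon$, taken modulo $\xi$. It is totally null, of dimension $2$ or $3$ respectively, and the stabilizer of $[\xi]$ acts on it through a group containing $SL(\mathcal F_\xi)$. So $\cP_H=\Sym^2\mathcal F$ has rank $3$ or $6$. In all three cases $\cP_H$ is an irreducible homogeneous bundle.

\begin{lemma}\label{crit}
If $E=\cP_H$, then $\bar G$ is irreducible.
\end{lemma}

\noindent{\it Proof.} Let $J_0\subset J\subset G$, so that $E(J)\subset E$. Assume that $E(J)\ne0$ and let $P$ be its Pl\"ucker section.

The totally null planes $\Pi$ with $\Lambda^2\Pi\subset\mathfrak h$ form an irreducible variety, because the null directions in $\mathcal F_\xi$ do. Take a generic pair consisting of such a plane and a point $\eta\in Q$. Choose a basis $\xi,f$ of $\Pi$ with $\xi\cdot\eta=0$. Then $f\cdot\eta\ne0$, and $[\xi]$ is generic in $Q$ by transitivity. Relation (\ref{basic}) with $e=f\otimes f$ gives
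\[
(YP)(\eta)\wedge P(\eta)=0,\qquad Y=\xi\wedge f .
\]
This is a closed condition, so it holds for all $\Pi$ and $\eta$. The bivectors $Y$ span a nonzero ideal of $\mathfrak h$, so it holds for all $Y\in\mathfrak h$. Therefore $E(J)$ is $H$-invariant and equals $\cP_H$. $\square$

\subsection{Lorentzian metrics}

Let $n\ge5$, and let the family be Lorentzian with $r>0$. Since $E$ is parallel and nondegenerate, the orthogonal projection onto it is a parallel rational endomorphism of $\cP$. It has no poles, by lemmas \ref{poles} and \ref{nodiv}. An irreducible homogeneous bundle on $Q$ is stable \cite{ram}, so its only endomorphisms are scalars. Hence $E=\cP$ and $r=N$.

Whenever $r=N$, in any signature, lemma \ref{crit} and theorem \ref{thlin} exclude towers of class $N-1$. Combining this with theorem \ref{th4d}, we arrive at the general result.

\begin{theorem}\label{thall}
Let $n\ge4$, and let a family of Einstein metrics have a tower of class less than $n(n-3)/2$. Then its rank is less than $n(n-3)/2$, so it is not the general solution. If it is Lorentzian, it depends on functions of at most $n-2$ variables.
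\end{theorem}

The bound is sharp. The torsion submodule of $M$ is $G$, so the Einstein equations themselves form a single step of weight $n(n-3)/2$.

\subsection{Metrics with holonomy $G_2$ or $Spin(7)$}

Suppose that the family has a parallel three-form or four-form $\varphi$, algebraic over $K$, which defines a $G_2$- or $Spin(7)$-structure compatible with $g$. By (\ref{var}),
\[
\nabla_a\dot\varphi+\beta_a\varphi=0 .
\]
We apply lemma \ref{order} and contract with $w\in\xi^\perp$. This gives $\xi\wedge e(w)\in\mathfrak h$ for all $e\in\hat E$. Hence $E\subset\Sym^2\mathcal F=\cP_H$.

Bryant \cite{bry} showed that, modulo diffeomorphisms, the general such metric depends on six functions of six variables for $G_2$ and on twelve functions of seven variables for $Spin(7)$. Its rank is thus $3$ or $6$, so $E=\cP_H$. Lemma \ref{crit} and theorem \ref{thlin} now yield

\begin{theorem}
The general metric with holonomy $G_2$ has no tower of class less than $3$. The general metric with holonomy $Spin(7)$ has no tower of class less than $6$. In particular, neither can be obtained from linear systems, semilinear systems and scalar second-order equations.
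\end{theorem}

These geometries therefore have no counterpart of the complex Monge--Amp\`ere equation, even if several potentials are determined one after another.

\section{Conclusions and discussion}

We have determined how far the Einstein equations can be reduced to simpler differential equations. Linearization always loses the functions of $n-1$ variables. In four dimensions, scalar potentials retain such functions only for one helicity, and only for hyperheavenly metrics. A Lorentzian family which carries any polarization carries all of them, and they cannot be introduced in separate steps.

The theorems concern finite chains of differential equations in $n$ independent variables. They do not exclude infinite series, integral transforms or nonlinear Riemann--Hilbert problems. Nor do they restrict families of rank zero, so they leave aside the search for individual explicit metrics, such as the metric on $K3$.

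One question about the linearized equations remains open here. In theorem \ref{thteuk} we assumed that there are no invariant divisors. This is automatic for algebraically general families of positive rank, but it fails for any metric with a Killing vector. We do not know whether $G$ is irreducible on every algebraically general Einstein background.

\end{document}
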